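\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CO}{{\mathcal O}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\begin{document}

\title[Xiao's Conjecture and a Gap Inequality]{Xiao's Conjecture and a Gap Inequality for Hodge Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complex canonically fibered surface of relative genus at least $5$ has $p_g\le 41$; the previous bound was $52$. We also prove that $p_g$ is bounded in every sufficiently large characteristic, where the Miyaoka--Yau inequality is not available. This follows from an inequality for all fibrations of genus $g\ge5$ over an arbitrary base curve: a line subbundle carries at most a fixed fraction, less than $1$, of the degree of the Hodge bundle.
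\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the Results}

Let $X$ be a minimal surface of general type over an algebraically closed field $k$. If the canonical image of $X$ is a curve, Stein factorization gives a pencil $f:X\dashrightarrow C$. We then call $X$ \emph{canonically fibered}. The arithmetic genus $g$ of a general fiber is its \emph{relative genus}.

Over $\BC$, Beauville \cite{B} showed that $g\le5$ when $p_g(X)$ is large, and Xiao \cite[Problem 6]{X2} conjectured that $g\le4$. Chen \cite{C} gave a proof for $p_g(X)>863$. That proof overlooks trigonal fibers. It was corrected by Benammar Ammar, Chen and Grieve \cite{BCG}, who combine their work with a theorem of Sun \cite{S} and give the bound $p_g(X)\le52$ for $g=5$. As far as we know, this is the best bound in the literature. We lower it.

\begin{thm}\label{THMC}
A canonically fibered surface over $\BC$ with $p_g(X)\ge42$ has relative genus at most $4$.
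\end{thm}

The proofs just mentioned rest on the Miyaoka--Yau inequality, which fails in positive characteristic. Nevertheless, the conjecture holds in all but finitely many characteristics.

\begin{thm}\label{THMP}
There is an integer $N$ with the following property. If $k$ has characteristic $0$ or greater than $N$, then a canonically fibered surface over $k$ with $p_g(X)>N$ has relative genus at most $4$.
\end{thm}

We deduce this from a statement which involves neither the canonical map nor the genus of the base.

\begin{thm}\label{THMGAP}
For every $g\ge5$ there are constants $c_g>0$ and $N_g$ with the following property. Let $k$ have characteristic $0$ or greater than $N_g$. Let $f:X\to C$ be a fibration of a smooth projective surface over a smooth projective curve, with smooth generic fiber of genus $g$. Then every line subbundle $L\subset f_*\omega_f$ satisfies
\begin{equation}\label{EGAP}
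\boxed{\deg\big(f_*\omega_f/L\big)\ge c_g\max(\deg L,0).}
\end{equation}
\end{thm}

The range of $g$ in Theorem \ref{THMGAP} is optimal. For $g=2,3,4$ there are non-isotrivial fibrations with $f_*\omega_f=L\oplus\CO_C^{g-1}$; the one of genus $4$ is due to Pirola \cite{P}. Over $\BC$ and for $g\ge8$, \eqref{EGAP} follows from $(2g-2)\deg L\le\omega_f^2\le12\deg f_*\omega_f$, so the difficulty lies in low genus.

We do not determine the optimal bound in Theorem \ref{THMC}. The largest $p_g$ that occurs with $g\ge5$ lies between $3$ and $41$ (see Remark \ref{REMEX}). The constants $N$, $N_g$ and $c_g$ are not made explicit, and small characteristics remain open.

\subsection{Earlier Work}

Our proof of Theorem \ref{THMC} takes two ideas from \cite{S} and \cite{BCG}: the use of functions with poles along a section, and the logarithmic Miyaoka--Yau inequality. Proposition \ref{PROPSEC}(1) is essentially theirs, although our proof by residues is different. It is also related to the non-varying strata of Chen and M\"oller \cite{CM}. The argument in \cite{BCG} starts from the case where the horizontal fixed part of $|K_X|$ is $8\Gamma$, a reduction recorded in \cite[Theorem 2.3]{C} for $p_g\ge85$. We treat the other fixed parts as well.

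The proof of Theorem \ref{THMGAP} uses a local rigidity statement, Theorem \ref{THMLOCAL}, much of which is known in some form. See \cite{BGN,GST} for Clifford index at least $2$, \cite{FNP,CFP} for plane quintics, and \cite{BPZ,CFP} for trigonal curves that have genus at least $8$, or genus $6$ or $7$ and general Maroni invariant. We also need the remaining trigonal curves, so we give a complete proof. For Teichm\"uller curves, \eqref{EGAP} is a quantitative form of the absence of Shimura--Teichm\"uller curves in genus at least $5$ \cite{Mo,AN}.

We collect the basic facts in \S\ref{SECBASIC} and outline the proofs in \S\ref{SECOUTLINE}. Theorems \ref{THMGAP} and \ref{THMP} are proved in \S\ref{SECFLAT} and \S\ref{SECGAP}, and Theorem \ref{THMC} in \S\ref{SECPOLES} and \S\ref{SECNC}.

\subsection*{Convention}
We write $F$ for a general fiber, $\omega_f=\omega_{X/C}$ and $E=f_*\omega_f$. In \S\ref{SECFLAT}, \S\ref{SECPOLES} and \S\ref{SECNC} the ground field is $\BC$.

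\section{Basic Setup}\label{SECBASIC}

We use the following inequalities.

\begin{thm}[Miyaoka; Gu--Sun--Zhou]\label{THMMY}
Let $X$ be a smooth projective surface of general type.
\begin{enumerate}
\item Over $\BC$, every reduced normal crossing divisor $D$ satisfies $(K_X+D)^2\le3e(X\setminus D)$, where $e$ is the Euler number \cite[Theorem 1.1]{Mi}. In particular $K_X^2\le9\chi(\CO_X)$.
\item In positive characteristic, $K_X^2\le32\chi(\CO_X)$ if $X$ is minimal \cite{GSZ}.
\end{enumerate}
\end{thm}

The next two lemmas go back to Beauville \cite{B} and Xiao \cite{X1}.

\begin{lem}\label{LEMB}
Let $X$ be canonically fibered with $p_g\ge42$. Then $f$ is a morphism and $g\le17$. If $k=\BC$, then $g\le5$. If $k$ has characteristic greater than $35$, the generic fiber is smooth.
\end{lem}

\begin{proof}
The moving part of $|K_X|$ is numerically $aF$ with $a\ge p_g-1$, and $\chi(\CO_X)\le p_g+1$. If $F^2>0$, then $K_X^2\ge(p_g-1)^2>32(p_g+1)$, which is impossible. Hence $f$ is a morphism, and $K_X^2\ge(p_g-1)(2g-2)$ gives the bounds on $g$. By Tate \cite{T}, the generic fiber is smooth if the characteristic exceeds $2g+1$.
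\end{proof}

The sections of $K_X$ generate a subsheaf of rank one of $E\otimes K_C$. Write its saturation as $L\otimes K_C$ and put $W=E/L$. Thus $p_g=h^0(L\otimes K_C)$.

\begin{lem}\label{LEMW}
Suppose that $g\ge5$ and $\deg W\ge0$. Then $g(C)\le1$, $H^0(W\otimes K_C)=0$, and
\[
\deg L=p_g+1-g(C),\qquad \deg W\le(g-1)(1-g(C)).
\]
\end{lem}

\begin{proof}
Since $H^0(L\otimes K_C)=H^0(E\otimes K_C)\ne0$, Riemann--Roch gives
\[
\deg W+(g-1)(g(C)-1)\le h^0(W\otimes K_C)\le h^1(L\otimes K_C)=h^0(L^{-1})\le g(C).
\]
Hence $g(C)\le1$. Now $p_g\ge2$ forces $\deg L>0$, so $h^0(L^{-1})=0$, and the rest follows.
\end{proof}

\begin{rem}\label{REMEX}
Relative genus $5$ does occur with $p_g=3$, for an isotrivial fibration of the kind studied in \cite{Z}. Let $F\subset\PP^4$ be a general intersection of three diagonal quadrics, and let $G\subset\{\pm1\}^5$ be the subgroup of elements with product $1$. Then $H^0(K_F)$ is the sum of the five coordinate characters. Let $B\to\PP^1$ be a $G$-cover with eight branch points, where for each $j=2,\dots,5$ the sign change in the places $1$ and $j$ occurs twice as local monodromy. These four elements act freely on $F$. The first character has multiplicity $3$ in $H^0(K_B)$, and the other four have multiplicity $0$. Hence $(F\times B)/G$ is canonically fibered with fiber $F$ and $p_g=3$.
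\end{rem}

\section{Outline of Our Proof}\label{SECOUTLINE}

By Lemma \ref{LEMW}, almost all of the degree of $E$ sits in $L$ when $p_g$ is large. We have two ways of showing that this is impossible.

The first way works on the space of pairs $(F,\ell)$, where $\ell\subset H^0(K_F)$ is a line. The line bundle with fibers $\det(H^0(K_F)/\ell)$ is nef. If it fails to be big on a subvariety meeting the locus of smooth curves, its curvature vanishes on a holomorphic disc. Over this disc the Hodge bundle has a flat subbundle of rank $g-1$, which we exclude in \S\ref{SECFLAT}. Nakamaye's theorem then provides finitely many sections that imply \eqref{EGAP}, and these sections can be reduced modulo every large prime.

The second way is explicit. The Miyaoka--Yau inequality reduces Theorem \ref{THMC} to the horizontal fixed parts $8\Gamma$ and $7\Gamma+\Gamma'$. In both cases the residue theorem produces a line bundle of large degree in $W$. In the first case we also have to take into account the $(-2)$-curves attached to $\Gamma$.

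\section{Flat Subbundles of Corank One}\label{SECFLAT}

\begin{thm}\label{THMLOCAL}
Let $f:\mathcal X\to\Delta$ be a smooth family of compact Riemann surfaces $F_t$ of genus $g\ge5$ over a disc. If $f_*\omega_f$ has a subbundle $U$ of rank $g-1$ which is flat for the Gauss--Manin connection, then the family is isotrivial.
\end{thm}

Suppose that the family is not isotrivial. We shrink $\Delta$ freely. So we assume that the Kodaira--Spencer class $\xi$ is nowhere zero, that the discrete invariants below are constant, and that all choices depend holomorphically on $t$.

\subsection{Lifting the Vector Field $\partial/\partial t$}

Let $\alpha_1,\dots,\alpha_{g-1}$ be a flat frame of $U$. The periods of $\alpha_i$ are constant, so integrating from a section and differentiating extends $\alpha_i$ to a closed holomorphic $1$-form $\wt\alpha_i$ on $\mathcal X$. For $\alpha=\sum c_i(t)\alpha_i$ we put $\wt\alpha=\sum c_i(t)\wt\alpha_i$.

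Let $\bw$ be a meromorphic vector field lifting $\partial/\partial t$. Its Lie derivative $\delta$ acts on meromorphic functions and relative differentials, and commutes with the relative differential $d$. By Cartan's formula,
\begin{equation}\label{ECARTAN}
\delta\alpha\equiv d\big(\wt\alpha(\bw)\big)\pmod U\qquad\text{for every section $\alpha$ of $U$.}
\end{equation}

\begin{lem}\label{LEMCONST}
The functions $\wt\alpha_i(\bw)$ cannot all be constant along the fibers.
\end{lem}

\begin{proof}
Otherwise $\delta\alpha_i=0$. Near a general point, the flow of $\bw$ then identifies open subsets of the fibers and preserves the functions $\alpha_i/\alpha_1$ and $d(\alpha_2/\alpha_1)/\alpha_1$. These functions generate the function field of a smooth curve dominated by $F_t$. The forms $\alpha_i$ descend to regular differentials on it, so its genus is at least $g-1$. By Hurwitz's formula it equals $F_t$. The algebraic relations among the generators do not depend on $t$, so the fibers are isomorphic.
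\end{proof}

If the fibers are hyperelliptic, choose the $\wt\alpha_i$ anti-invariant. Then $\wt\alpha_i\wedge\wt\alpha_j$ is an invariant holomorphic $2$-form, so it vanishes. The lift $\bw$ defined by $\wt\alpha_1(\bw)=0$ contradicts Lemma \ref{LEMCONST}.

So $F=F_t$ is not hyperelliptic. By Noether's theorem, the symmetric form defined by $\xi\in H^0(2K_F)^\vee$ on $H^0(K_F)$ is nonzero. Its kernel contains $U$, so it is the square of a linear form $v$ with kernel $U$. The point $v\in\PP^{g-1}$ lies on every quadric containing the canonical curve. By the Enriques--Petri theorem, one of the following holds, and in each case we define a divisor $D$.
\begin{enumerate}
\item[(i)] $v\in F$. Put $D=v$.
\item[(ii)] $F$ is a plane quintic and $v\in\PP^2\setminus F$. Let $D$ be cut out by a general line through $v$.
\item[(iii)] $F$ is trigonal and $v\notin F$ lies on its scroll. Let $D$ be cut out by the ruling through $v$.
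\end{enumerate}
In each case a quadric containing $D$ contains $v$, so $\xi$ vanishes on $H^0(2K_F-D)$. Thus $\xi$ maps to zero in $H^1(T_F(D))$, and we may choose $\bw$ with poles bounded by $D$. Then $\wt\alpha(\bw)\in H^0(\CO_F(D))$, and this function is constant if $\alpha$ lies in $U_0=H^0(K_F-D)\subset U$. Therefore
\begin{equation}\label{EU0}
\delta U_0\subset U.
\end{equation}
In case (i) we have $U_0=U$, which contradicts Lemma \ref{LEMCONST}. In the other cases we write $U^2$ for the span of the products of two elements of $U$.

\subsection{Plane Quintics}

Write $F=\{h(x,y)=0\}$, with $v$ the origin and $D=\{x=0\}$ in the affine part. Put $\alpha=dx/h_y$. Then
\[
U=\langle x,y,x^2,xy,y^2\rangle\alpha,\qquad U_0=\langle x,x^2,xy\rangle\alpha.
\]
Let $\phi_1,\phi_2\in\langle1,1/x,y/x\rangle$ be the functions $\wt{y\alpha}(\bw)$ and $\wt{y^2\alpha}(\bw)$. Since $\phi_2-y\phi_1$ is regular at the five points of $D$, we have $\phi_1=r/x$ and $\phi_2=ry/x$ up to additive constants. By Lemma \ref{LEMCONST}, $r\ne0$. Applying $\delta$ to $(x^2\alpha)(y^2\alpha)=(xy\alpha)^2$ shows that $U^2$ contains
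\[
x^2\alpha\cdot d(y/x)=(5h-xh_x-yh_y)\alpha^2 .
\]
The polynomial on the right has degree at most $4$ and is nonzero at the origin. But $U^2$ is given by polynomials of degree at most $4$ that vanish at the origin. This is a contradiction.

\subsection{Trigonal Curves}

Let $x$ be a trigonal function with polar divisor $D$, and let $S_j$ be the space of polynomials in $x$ of degree at most $j$. As $g\ge5$, the scroll is smooth, and
\[
H^0(K_F)=S_a\alpha\oplus S_b\beta,\qquad a,b\ge1,\quad a+b=g-2.
\]
We may add to the generator with the smaller index a multiple of the other one. So we can arrange that $v(x^b\beta)=0$, without prescribing which of $a$ and $b$ is larger. Then
\[
U=S_{a-1}\alpha\oplus S_b\beta,\qquad U_0=S_{a-1}\alpha\oplus S_{b-1}\beta .
\]
Put $y=\beta/\alpha$. On the scroll, $F$ has an equation
\[
h=h_0+h_1y+h_2y^2+h_3y^3,\qquad h_j\in S_{2a-b+2-j(a-b)},
\]
which we normalize by $\alpha=dx/h_y$. Since $v\notin F$, the degree of $h_0$ is exactly $2a-b+2$. We write $h_{j,i}$ for the coefficient of $x^i$ in $h_j$. We will repeatedly use that $1,y,y^2$ are independent over $\BC(x)$.

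By \eqref{ECARTAN} and Lemma \ref{LEMCONST}, $\delta(x^b\beta)\equiv r(t)\,dx$ modulo $U$ with $r\neq0$. We divide $\delta$ by $r$, so that
\begin{equation}\label{EDX}
\delta(x^b\beta)\equiv dx=h_y\alpha\pmod U.
\end{equation}

If $b\ge2$, applying $\delta$ to $(x^b\beta)(x^{b-2}\beta)=(x^{b-1}\beta)^2$ gives
\[
x^{b-2}\beta\,dx=-x^{b-2}(3h_0+2h_1y+h_2y^2)\alpha^2\in U^2 .
\]
This forces $\deg h_0\le2a-b$, which is false. So $b=1$, $\deg h_0=2a+1$ and $2\le a\le4$. Applying $\delta$ to $(x\beta)(x^{a-2}\alpha)=\beta(x^{a-1}\alpha)$ gives $x^{a-2}h_y\in S_{2a-2}+S_ay+S_2y^2$. Hence
\[
\deg h_1\le a,\qquad\deg h_2\le2,\qquad\deg h_3\le4-a .
\]
Put $\lambda=h_{3,4-a}$. If $\lambda\ne0$, we add a multiple of $x^{a-2}\alpha$ to $\beta$ so that $h_{2,2}=0$.

We now compute $\delta x$ and $\delta y$. By \eqref{EU0} and \eqref{EDX}, both $(\delta x)\alpha$ and $(\delta x)\beta-dx$ lie in $U+xU=(S_a+S_2y)\alpha$. Therefore
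\[
\delta x=3h_3y+u,\qquad u=\nu x^2+\dots\in S_2 .
\]
Write $\delta\alpha=(m-qy)\alpha$ with $m\in S_{a-1}$ and $q\in S_1$. The condition $\delta(x^{a-1}\alpha)\in U$ says that $m=-(a-1)\nu x+\text{const}$ and
\[
x^{a-2}\big(3(a-1)h_3-xq\big)\in S_1 .
\]
For $a=4$ this forces $h_3=0$, which is absurd. In the two remaining cases,
\[
q=3\lambda x+\text{const}\quad(a=2),\qquad q=6\lambda\quad(a=3).
\]
Next write $\delta\beta=(n+n_1y)\alpha$ with $n\in S_{a-1}$ and $n_1\in S_1$. Then \eqref{EDX} says that $n\in h_{1,a}x^{a-1}+S_{a-2}$ and $n_1=(2h_{2,2}-\nu)x+\text{const}$. Thus
\[
\delta y=qy^2+sy+n,\qquad s=(2h_{2,2}+(a-2)\nu)x+\text{const}.
\]

Let a dot denote the action of $-\delta$ on coefficients, which are functions of $t$. Since $h$ vanishes on $\mathcal X$, we have $\dot h=h_x\delta x+h_y\delta y-Mh$ for a polynomial $M$. The coefficient of $y^4$ shows that $M=3(h_3'+q)y+M_0(x)$, where a prime means $d/dx$. The coefficient of $y^0$ shows that $M_0=(2a+1)\nu x+\text{const}$.

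We are still free to make an affine change of $x$ and to rescale $\alpha$ and $\beta$, all depending on $t$, with $h$ and $\delta$ renormalized as above. By solving ordinary differential equations in $t$, we arrange that $u=\nu x^2$ and that $s$ and $M_0$ have no constant term. Then
\begin{align}
\dot h_3&=3h_3h_2'-(3h_3'+q)h_2+\nu x^2h_3'+(3s-M_0)h_3,\label{EH3}\\
\dot h_2&=3h_3h_1'-(3h_3'+2q)h_1+3nh_3+\nu x^2h_2'+(2s-M_0)h_2,\label{EH2}\\
\dot h_1&=3h_3h_0'-3(h_3'+q)h_0+2nh_2+\nu x^2h_1'+(s-M_0)h_1,\label{EH1}\\
\dot h_0&=nh_1+\nu x^2h_0'-M_0h_0.\label{EH0}
\end{align}
Put $\rho=(h_3'+q)/h_3$. By \eqref{EH1}, the polynomial $h_3h_0'-(h_3'+q)h_0$ has degree at most $a+1$. So
\begin{equation}\label{ERHO}
\rho=\frac{2a+1}{x}+O(x^{-2})\qquad(x\to\infty).
\end{equation}
In particular $h_3$ is not constant in $x$.

\begin{lem}
We have $\nu=h_{2,2}=h_{1,a}=0$. Hence $s=M_0=0$ and $n\in S_{a-2}$.
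\end{lem}

\begin{proof}
Suppose that $\lambda\ne0$, so that $h_{2,2}=0$. The coefficient of $x^{5-a}$ in \eqref{EH3} gives $-3\lambda\nu=0$. The coefficient of $x^3$ in \eqref{EH2} then gives $-3\lambda h_{1,a}=0$.

Suppose that $\lambda=0$. Then $a=2$ and $h_{3,1}\ne0$, and $q=4h_{3,1}$ by \eqref{ERHO}. The coefficient of $x^2$ in \eqref{EH3} and that of $x^3$ in \eqref{EH2} give
\[
h_{3,1}(5h_{2,2}-4\nu)=0,\qquad h_{2,2}(4h_{2,2}-3\nu)=0 .
\]
Hence $h_{2,2}=\nu=0$. The coefficient of $x^2$ in \eqref{EH2} now gives $-2h_{3,1}h_{1,2}=0$.
\end{proof}

By the lemma and \eqref{EH0}, $\deg\dot h_0\le2a-3$. So the four top coefficients of $h_0$ do not depend on $t$. By the lemma and \eqref{EH1}, $\rho=h_0'/h_0+O(x^{-5})$. Thus the values of $\rho$ at two times differ by $O(x^{-5})$. Their difference has a denominator of degree at most $4$, so it vanishes. Hence \emph{$\rho$ does not depend on $t$}.

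Suppose that $h_3$ has simple zeros. By \eqref{ERHO}, $\rho$ has a pole $x_0$ whose residue $\kappa$ has positive real part. Then $h_3(x_0)=0$ for all $t$, and $q(x_0)=(\kappa-1)h_3'(x_0)$. Evaluating \eqref{EH3}, \eqref{EH2} and \eqref{EH1} at $x_0$ in this order, we get
\[
(\kappa+2)h_2(x_0)=0,\qquad(2\kappa+1)h_1(x_0)=0,\qquad\kappa\,h_0(x_0)=0
\]
for all $t$. So $x-x_0$ divides $h$, which is absurd.

Otherwise $a=2$ and $h_3=\lambda(x-x_0)^2$. Here $x_0$ is the only pole of $\rho$, so it is constant. By \eqref{EH3}, $(x-x_0)^2$ divides $(3h_3'+q)h_2$. The first factor has degree exactly one, so $h_2(x_0)=0$. But then $F$ is singular at the point $x=x_0$, $y=\infty$ of the scroll. This proves Theorem \ref{THMLOCAL}.\qed

\section{The Gap Inequality}\label{SECGAP}

\subsection{A Base Locus}

Fix $g\ge5$. Choose a smooth complex projective variety $\mathcal M$ carrying a stable curve of genus $g$, such that $\mathcal M\to\ol{\mathcal M}_g$ is surjective and has finite fibers over $\mathcal M_g$. A resolution of the compactified moduli space of curves with level $3$ structure will do. Let $\mathbb E$ be the Hodge bundle and $P\to\mathcal M$ the bundle of lines in $\mathbb E$. Let $P^\circ\subset P$ be the part over smooth curves, let $H\subset\mathbb E$ be the tautological line bundle on $P$, and put $\mathcal N=\det(\mathbb E/H)$.

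\begin{prop}\label{PROPBASE}
For every line bundle $A$ on $P$ and all sufficiently large and divisible $m$, the bundle $\mathcal N^{m}\otimes A^{-1}$ has no base point in $P^\circ$.
\end{prop}

\begin{proof}
Since $\mathbb E$ is nef \cite{F}, so is $\mathcal N$. By Nakamaye's theorem \cite{N}, the augmented base locus of a big and nef line bundle is the union of the subvarieties on which it is not big. So it suffices to show that $\mathcal N$ is big on every subvariety $Y\subset P$ of positive dimension that meets $P^\circ$, including $P$ itself.

The $L^2$ metric on $\mathbb E$ induces a metric on $\mathcal N$ over $P^\circ$, with curvature form $\Theta$. Put $U=H^\perp\subset\mathbb E$. By Griffiths' curvature formula and the formula for a quotient bundle, $\Theta$ is given on a tangent vector $\tau$, up to a positive constant, by
\begin{equation}\label{ECURV}
\|\xi_\tau|_U\|^2+\|\sigma_\tau\|^2 .
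\end{equation}
Here $\xi_\tau:H^0(K_F)\to H^1(\CO_F)$ is the cup product with the Kodaira--Spencer class, and $\sigma$ is the second fundamental form of $H\subset\mathbb E$.

Near the boundary, the $L^2$ metric is bounded below by a continuous metric, as one sees by integrating only over discs away from the nodes. So the local weights of our metric on $\mathcal N$ are bounded above, and they extend to plurisubharmonic functions. By Boucksom's criterion \cite[Theorem 1.2]{Bo}, applied to a resolution of $Y$, the bundle $\mathcal N|_Y$ is big as soon as $\Theta|_Y$ is positive definite at one smooth point of $Y\cap P^\circ$.

Suppose that there is no such point. Where the closed form $\Theta|_Y$ has constant rank, its kernel is a foliation with complex leaves. Hence $\Theta$ vanishes on some nonconstant holomorphic disc in $P^\circ$. By \eqref{ECURV}, along this disc $H$ and $U$ are parallel for the Chern connection, and $\xi$ kills $U$. So $U$ is flat for the Gauss--Manin connection. By Theorem \ref{THMLOCAL}, the disc lies over one point of $\mathcal M$. As $H$ is parallel, the disc is constant, a contradiction.
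\end{proof}

\subsection{Stable Families}

Apply Proposition \ref{PROPBASE}, with the same $m\ge1$, to $A=H$ and to the line bundle of the boundary divisor. For each of them choose finitely many sections without a common zero in $P^\circ$. These sections, the variety $\mathcal M$ and its stable curve are defined over a finitely generated ring $R\subset\BC$. After inverting one element of $R$, the sections still have no common zero over smooth curves. Moreover $\mathcal M_R$ surjects onto the moduli space over $R$, because its image is closed and contains the generic fiber. There is an $N_g\ge2g+1$ such that $R$ maps to every algebraically closed field $k$ of characteristic $0$ or greater than $N_g$.

Let $f$ and $L$ be as in Theorem \ref{THMGAP}. There is a finite cover $\pi:C'\to C$, of some degree $d$, over which the generic fiber extends to a stable family pulled back from $\mathcal M_k$. Let $E'$ be the Hodge bundle of this family and $\delta'\ge0$ its boundary degree. Let $L'\subset E'$ be the line subbundle that agrees generically with $\pi^*L$. It defines a map $C'\to P_k$ which meets $P_k^\circ$. Pulling back our sections, we obtain
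\begin{equation}\label{ESTABLE}
m\deg(E'/L')\ge\max(\deg L',\delta').
\end{equation}

\subsection{Proof of Theorem \ref{THMGAP}}

It remains to compare $E'$ with $\pi^*E$. Let $\varepsilon$ be a local parameter at $p\in C$. As the characteristic is $0$ or greater than $2g+1$, stable reduction at $p$ is achieved over a tame extension $k((\varepsilon^{1/e}))$. The minimal $e$ is the order of an automorphism of the stable fiber, so $e\le e_0$ for a constant $e_0$ depending only on $g$.

The quotient of the stable model by $\mu_e$ has rational singularities and is birational to $X$. Hence the regular $2$-forms on $X$ near $X_p$ are the invariant $2$-forms on the stable model. If $\omega_1,\dots,\omega_g$ is an eigenbasis of the Hodge bundle of the stable model, it follows that $E$ has a local basis
\[
\varepsilon^{-a_i}\omega_i,\qquad a_i=a_i(p)\in\tfrac1e\mathbb Z,\qquad0\le a_1\le\dots\le a_g<1,
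\]
where $a_i=0$ exactly when $\omega_i$ is invariant. Put $\Sigma=\sum_p\sum_{i<g}a_i(p)$. Then
\[
\deg E=\frac{\deg E'}d+\Sigma+\sum_pa_g(p),\qquad\deg L\le\frac{\deg L'}d+\sum_pa_g(p).
\]
Subtracting,
\begin{equation}\label{EWLOW}
\deg(E/L)\ge\frac{\deg(E'/L')}d+\Sigma\ge0 .
\end{equation}

Suppose that $a_g(p)>0$. If the stable fiber is singular, then $p$ contributes at least $1/e_0$ to $\delta'/d$. If it is smooth, its quotient by $\mu_e$ cannot have genus $g-1$, by Hurwitz's formula. In that case $a_{g-1}(p)\ge1/e_0$. So there are at most $e_0(\delta'/d+\Sigma)$ such points. By \eqref{ESTABLE} and \eqref{EWLOW},
\[
\deg L\le\frac{\deg L'}d+e_0\Big(\frac{\delta'}d+\Sigma\Big)\le m(1+e_0)\deg(E/L).
\]
This proves Theorem \ref{THMGAP}.\qed

\subsection{Proof of Theorem \ref{THMP}}\label{SSECP}

Take $N\ge\max(42,N_5,\dots,N_{17})$, and suppose that $p_g\ge42$ and $g\ge5$. By Lemma \ref{LEMB}, $g\le17$ and Theorem \ref{THMGAP} applies. Together with Lemma \ref{LEMW}, it gives
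\[
0<c_g\big(p_g+1-g(C)\big)\le\deg W\le(g-1)(1-g(C)).
\]
Hence $C\cong\PP^1$ and $p_g<(g-1)/c_g$. It remains to enlarge $N$.\qed

\section{Functions with Poles along a Section}\label{SECPOLES}

In this section $f:X\to C$ is a fibration of genus $5$, not necessarily relatively minimal, and $L\subset E$ is a line subbundle. Let $Z$ be the horizontal part of the zero divisor of $f^*L\to\omega_f$.

\begin{prop}\label{PROPSEC}
Let $\Gamma$ be a section with $\psi=-\Gamma^2\ge0$.
\begin{enumerate}
\item If $Z=8\Gamma$, then $E/L$ contains a line bundle of degree at least $\deg L-5\psi$.
\item If $Z=7\Gamma+\Gamma'$ with $\Gamma\cap\Gamma'=\emptyset$, then $E/L$ contains a line bundle of degree at least $\deg L-6\psi$.
\end{enumerate}
\end{prop}

Let $m$ be the multiplicity of $\Gamma$ in $Z$. Multiplication embeds $L\otimes(f_*\CO_X(m\Gamma)/\CO_C)$ into $E/L$. So it suffices to find a subsheaf of $f_*\CO_X(j\Gamma)/\CO_C$ that maps isomorphically onto $\CO_\Gamma(j\Gamma)$, with $j\le5$ in case (1) and $j\le6$ in case (2).

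\subsection{Residues}

Let $R=\BC[[\varepsilon]]$ be the completed local ring of a point $p\in C$. No other component of $Z$ meets $\Gamma$. So there is a formal fiber coordinate $z$ along $\Gamma$ in which a generator of $L$ is $z^mdz$ times an element of $R$. Let $A\subset R((z))$ be the ring of regular functions on $X_R\setminus\Gamma$, and let $A_j$ consist of those with a pole of order at most $j$. We write $x=\sum x_iz^{-i}$ for $x\in A$. The residue theorem gives
\begin{equation}\label{ERES}
x_{m+1}=0\qquad\text{for all }x\in A .
\end{equation}
Since $H^0(\CO_{X_p})=\BC$, an element of $A$ whose polar part is divisible by $\varepsilon$ lies in $R+\varepsilon A$. Hence $A_j/R$ is a direct summand of the module of polar parts of order at most $j$.

Let $T$ be the semigroup of pole orders of the elements of $A$, and let $T_0$ be that of their reductions modulo $\varepsilon$. By \eqref{ERES}, neither contains $m+1$.

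\subsection{The Case $Z=8\Gamma$}

Here $1,3\notin T\cup T_0$, and $A_8/R$ has rank $4$. So the least positive element $j$ of $T$ is $2$, $4$ or $5$. Let $x$ generate $A_j/R$, with $x_0=0$. We must show that $x_j$ is a unit. This is clear for $j=2$.

Let $j=5$. Then \eqref{ERES} for $x^2$ gives $x_4=0$. If $x_5$ is not a unit, then $x_3$ is not a unit and $x_2$ is one. Applying \eqref{ERES} to $x^3$ and $x^4$, we get
\[
x_5(3x_2^2+6x_3x_1+3x_5x_{-1})+x_3^3=0,\qquad4x_2^3x_3\in(x_5,x_3^2).
\]
The first relation gives $(x_5)=(x_3^3)$, and the second then gives $x_3=0$. Thus $x_5=0$, a contradiction.

Let $j=4$. The coefficient of $z^{-9}$ in a product defines a nondegenerate symmetric form on the polar parts of order at most $8$. Both $A_8/R$ and $\langle z^{-1},\dots,z^{-4}\rangle$ are maximal isotropic. So the dimension of their intersection has the same parity at the generic and at the closed point. At the generic point it is $1$. If $x_4$ is not a unit, the reductions of $x$ and $x^2$ have orders $2$ and $4$, and the dimension at the closed point is $2$. This proves (1).

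\subsection{The Case $Z=7\Gamma+\Gamma'$}

Now neither $T$ nor $T_0$ contains $1$, $2$, $4$ or $8$, and neither contains both $3$ and $5$. If $3\in T$, a generator of $A_3/R$ keeps order $3$ modulo $\varepsilon$, and we take $j=3$.

Otherwise, by Riemann--Roch, the positive elements of $T$ up to $10$ are $5,6,7,9,10$. Comparing the ranks of the $A_j/R$ with the possibilities for $T_0$, we see that $A$ has elements with leading terms $z^{-6}$, $z^{-7}$, $z^{-9}$ and $z^{-10}$. Let $y$ be the first of them, and let $x$ generate $A_5/R$, with $x_0=0$. We claim that
\begin{equation}\label{EDIV}
x_5\text{ divides }y_5 .
\end{equation}

Assume that $x_5$ is not a unit. Then $x_3$ is a unit and $x_4$ is not. Applying \eqref{ERES} to $x^2$, $x^3$ and $xy$, we get
\begin{gather*}
2x_5x_3+x_4^2=0,\\
x_3^2x_2+2x_4x_3x_1+x_4x_2^2\equiv0,\qquad x_2+x_3y_5+x_4y_4\equiv0\pmod{x_5}.
\end{gather*}
So $(x_5)=(x_4^2)$, $x_4$ divides $x_2$, and $x_3x_2\equiv-2x_4x_1$ modulo $x_5$. Therefore
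\begin{equation}\label{EY5}
x_3^2y_5\equiv x_4(2x_1-x_3y_4)\pmod{x_5}.
\end{equation}
In $x^2-x_3^2y$, all coefficients of $z^{-i}$ with $i\ge6$ are divisible by $x_4$. Subtracting multiples of the four elements above, we find that $x^2-x_3^2y\in Rx+R+x_4A$. The coefficient of $z^{-4}$ gives $2x_3x_1-x_3^2y_4\equiv0$ modulo $x_4$. Together with \eqref{EY5}, this proves \eqref{EDIV}.

Over the function field of $C$, the coordinate $z$ is determined by $L$ up to a scalar. So the vanishing of the coefficient of $z^{-5}$ defines a line subbundle of $f_*\CO_X(6\Gamma)/\CO_C$ that does not depend on $p$. By \eqref{EDIV}, it is generated at $p$ by $y-(y_5/x_5)x$. Hence it maps isomorphically onto $\CO_\Gamma(6\Gamma)$. This proves (2).\qed

\section{Numerical Computations}\label{SECNC}

We now prove Theorem \ref{THMC}. Suppose that $p_g\ge42$ and $g\ge5$. By Lemma \ref{LEMB} and \S\ref{SSECP}, $g=5$ and $C\cong\PP^1$. Put $K=K_X$ and $n=\deg L=p_g+1\ge43$. Then
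\[
K=(n-2)F+Z+V,\qquad\chi(\CO_X)\le n,
\]
where $V$ is effective and vertical, and $Z=\sum m_i\Gamma_i$ is horizontal with $ZF=8$. By Lemma \ref{LEMW}, every line bundle in $W$ has degree at most $1$.

\subsection{Reduction to One or Two Sections}

Put $d_i=\Gamma_iF$. Since $\Gamma_i^2\ge-2-K\Gamma_i$, we have
\begin{equation}\label{EKG}
(m_i+1)K\Gamma_i\ge(n-2)d_i-2m_i .
\end{equation}
As $K$ is nef, it follows that
\[
9n\ge K^2\ge8n-32+n\sum\frac{d_im_i}{m_i+1}.
\]
So the last sum is less than $7/4$. If $\sum d_i\ge3$, the sum is at least $13/7$. Hence $\sum d_i\le2$. If $Z=4\Gamma$ with $\Gamma F=2$, then \eqref{EKG} gives $K^2\ge(48n-128)/5>9n$. So $Z$ is supported on one or two sections.

\subsection{Two Sections}

Let $Z=m\Gamma+m'\Gamma'$ with $m\ge m'$. Put $\psi=-\Gamma^2$, $\psi'=-\Gamma'^2$ and $c=\Gamma\Gamma'$. Adjunction gives
\begin{equation}\label{EADJ}
(m+1)\psi\ge n,\qquad(m'+1)\psi'\ge n+mc,\qquad K^2\ge8n-32+m\psi+m'\psi'.
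\end{equation}
Blow up $c$ times to separate the two sections. Their proper transforms have self-intersections $-\psi-c$ and $-\psi'-c$. Theorem \ref{THMMY}(1) for their sum, together with Noether's formula, gives
\[
4(K^2-c)+(\psi+c)+(\psi'+c)+4\le36\chi(\CO_X)\le36n.
\]
By \eqref{EADJ}, therefore,
\begin{equation}\label{ETWO}
(4m+1)\psi+\Big(\frac{(4m'+1)m}{m'+1}-2\Big)c\le\frac{3n}{m'+1}+124 .
\end{equation}
The coefficient of $c$ is positive. Using $n\le(m+1)\psi$ and the fact that $\psi$ is an integer, we obtain the following table.
\[
\begin{array}{c|c|c|c}
(m,m')&\text{consequence of \eqref{ETWO}}&\psi\le&n\le\\\hline
(4,4)&14\psi\le124&8&40\\
(5,3)&33\psi\le248&7&42\\
(6,2)&18\psi\le124&6&42
\end{array}
\]
Each row contradicts $n\ge43$.

For $(m,m')=(7,1)$, Proposition \ref{PROPSEC}(2) on the blowup gives $n\le6(\psi+c)+1$. Substituting in \eqref{ETWO}, we get $40\psi+13c\le251$. But $n\ge43$ implies $\psi\ge6$ and $\psi+c\ge7$, so that $40\psi+13c\ge253$.

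\subsection{One Section}

Let $Z=8\Gamma$ and $\psi=-\Gamma^2$. Adjunction and Proposition \ref{PROPSEC}(1) give
\begin{equation}\label{EONE}
\Gamma V=9\psi-n,\qquad K^2=8n-32+8\psi+KV,\qquad n\le5\psi+1 .
\end{equation}
For $p\in C$, let $B_0$ be the component of $X_p$ that meets $\Gamma$. If $B_0$ is a $(-2)$-curve, let $T_p$ be the connected component containing $B_0$ in the union of the $(-2)$-curves of $X_p$. Otherwise let $T_p$ be empty. Let $r_p$ be the number of curves in $T_p$, and put $r=\sum r_p$.

\begin{lem}\label{LEMV}
We have $\Gamma V\le8r+KV$.
\end{lem}

\begin{proof}
We argue fiber by fiber. Write $X_p=\sum\mu_iB_i$, and write the part of $V$ in $X_p$ as $V_p=\sum w_i\mu_iB_i$. Then $\mu_0=1$ and $\Gamma V_p=w_0$. Let $w$ be the maximum of $w_j$ over the components not in $T_p$. Since $KB_j\ge1$ whenever $B_j$ is not a $(-2)$-curve, we may compare with $KV_p$ as follows. A connected set of $(-2)$-curves outside $T_p$ is disjoint from $\Gamma$, so $VB_i=0$ on it. By the identity
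\begin{equation}\label{ELAP}
VB_i=\sum_{j\ne i}\mu_j(w_j-w_i)B_iB_j,
\end{equation}
each such $w_i$ is a weighted average of its neighbours. These neighbours are also outside $T_p$, so $w$ is attained on a component with $KB_j\ge1$. Hence $w\le KV_p$.

It remains to show that $w_0-w\le8r_p$. Let $w\le s<w_0$, and let $I=\{i:w_i>s\}$. The curves $B_i$ with $i\in I$ lie in $T_p$, so $VB_i=-8\Gamma B_i$. Multiplying \eqref{ELAP} by $\mu_i$ and summing over $I$, we get
\[
\sum_{i\in I,\ j\notin I}\mu_i\mu_j(w_i-w_j)B_iB_j=8 .
\]
So $w_i-w_j\le8$ whenever $B_i$ meets $B_j$ and $w_i>s\ge w_j$. There is a chain of at most $r_p$ steps from $B_0$ to a component outside $T_p$. It crosses every level $s\in[w,w_0)$, and therefore $w_0-w\le8r_p$.
\end{proof}

The divisor $D=\Gamma+\sum T_p$ is a tree of $r+1$ smooth rational curves. So $e(D)=r+2$ and $(K+D)^2=K^2+\psi-4$. Theorem \ref{THMMY}(1), Noether's formula and \eqref{EONE} give
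\[
33\psi+4KV+3r\le4n+126 .
\]
By Lemma \ref{LEMV}, $4KV+3r\ge\frac38(9\psi-n)$. Hence
\[
291\psi\le35n+1008\le175\psi+1043 .
\]
Thus $\psi\le8$, and $n\le41$ by \eqref{EONE}. This contradiction proves Theorem \ref{THMC}.\qed

\end{document}
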